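\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\legl}[2]{\left( \frac{#1}{#2} \right)_\ell}

\begin{document}

\title[One-level density for fixed order characters]{A short proof of the one-level density theorem for fixed order characters over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

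\begin{abstract}
Fix $\ell\geq 3$ and $q\equiv 1 \pmod{2\ell}$. David, Florea, and Lal\'in computed the one-level density for the $L$--functions of the $\ell^{\text{th}}$ power residue symbols with square-free modulus in $\F_q[t]$, for Fourier support extending beyond $(-1,1)$. We give a short proof of their theorem whose only deep input is the Weil bound for character sums over primes. It needs no metaplectic theory, no large sieve, and no decomposition into Type I and Type II sums. The proof treats all $\ell$ at once and allows the larger support $(-1-1/\ell,1+1/\ell)$. Consequently, a proportion at least $1/(\ell+1)-o(1)$ of the central values in the family are non-zero.
\end{abstract}

\maketitle

\section{Introduction}

According to a conjecture going back to Chowla, Dirichlet $L$--functions do not vanish at $s=1/2$. For characters of a fixed order, progress has come mostly from mollified moments and from the one-level density of zeros. In the quadratic case, the first method gave the proportion $7/8$ of Soundararajan \cite{Sound}. The second gave the proportion $15/16$ of \"Ozl\"uk and Snyder \cite{OS}, who assumed the Generalized Riemann Hypothesis (GRH), and the proportion $94\%$ of Bui and Florea \cite{BF} over function fields. Koymans, Pagano, and Shusterman \cite{KPS} have recently obtained a density one result for imaginary quadratic characters over function fields.

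For higher orders, both methods run into sums of Gauss sums. Positive proportions were obtained under GRH, through the one-level density, by David and G\"ulo\u{g}lu \cite{DG} for cubic characters and by Gao and Zhao \cite{GZ} for quartic characters. Mollified moments later gave unconditional results for these two orders \cite{DDDS, CDD}. Diaconu, Ion, Pa\c{s}ol, and Popa \cite{DIPP} then treated every order $\ell\geq 3$ by means of multiple Dirichlet series. Their proportions for the square-free family are $1/12$ for $\ell=3$ and $1/(4\ell+2)$ for $\ell\geq 4$. They work over number fields containing the $2\ell^{\text{th}}$ roots of unity, and point out that the method extends to function fields.

This article concerns the theorem of David, Florea, and Lal\'in \cite{DFL}, who computed the one-level density beyond $(-1,1)$ over $\F_q[t]$ for every $\ell \geq 3$. Let $q\equiv 1\pmod{2\ell}$ be a fixed prime power. For $d\geq 2$ with $\ell\nmid d$, their family is
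\[
\cF_\ell(d):=\left\{\chi_c=\legl{\cdot}{c} :\ c\in\F_q[t] \text{ monic and square-free},\ \deg(c)=d\right\}.
\]
These characters are primitive and odd, so by Weil's theorem there are real numbers $\theta_{c,\nu}$ with
\begin{equation}\label{roots}
\cL(u,\chi_c):=\sum_{f \text{ monic}}\chi_c(f)u^{\deg(f)}=\prod_{\nu=1}^{d-1}\left(1-q^{1/2}e^{-2\pi i\theta_{c,\nu}}u\right).
\end{equation}
As usual, $L(s,\chi_c)=\cL(q^{-s},\chi_c)$. Given an even Schwartz function $\phi$, put $\widehat{\phi}(y)=\int_{\mathbb{R}}\phi(x)e^{-2\pi ixy}\,dx$ and
\[
\Sigma(\phi,\chi_c):=\sum_{\nu=1}^{d-1}\sum_{k\in\Z}\phi\big((d-1)(\theta_{c,\nu}-k)\big),
\]
and write $\langle\Sigma(\phi,\chi_c)\rangle_{\cF_\ell(d)}$ for the mean of this quantity over the family. Our main result is the following.

\begin{theorem}\label{main_thm}
Let $\ell\geq 3$, $q\equiv 1\pmod{2\ell}$, and $\ell\nmid d$. If $\phi$ is an even Schwartz function and the support of $\widehat{\phi}$ is contained in $(-1-\frac1\ell,1+\frac1\ell)$, then
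\[
\left\langle\Sigma(\phi,\chi_c)\right\rangle_{\cF_\ell(d)}=\widehat{\phi}(0)+O\left(\frac1d\right).
\]
\end{theorem}

\begin{corollary}\label{cor_nonvanishing}
As $d\to\infty$ with $\ell\nmid d$, the proportion of $\chi\in\cF_\ell(d)$ with $L(1/2,\chi)\neq 0$ is at least $\frac{1}{\ell+1}-o(1)$.
\end{corollary}

\begin{remark}
In \cite[Theorem 1.1]{DFL} the same formula is proved for support in $(-v_\ell,v_\ell)$, where $v_3=6/5$, $v_4=26/23$, and $v_\ell-1$ equals
\[
\frac{2(\ell-2)}{2\ell^2-\ell+2}\ \ (5\leq\ell\leq 8),\qquad
\frac{2(\ell-2)}{3\ell^2-9\ell+2}\ \ (\ell=9,10),\qquad
\frac{6(\ell-2)}{9\ell^2-31\ell+6}\ \ (\ell\geq 11).
\]
We have $v_\ell<1+1/\ell$ in every case. In the last three ranges this amounts to $3\ell+2>0$, $\ell^2-5\ell+2>0$, and $(3\ell-1)(\ell-6)>0$, respectively. Hence Theorem \ref{main_thm} contains their theorem. The proportion of non-vanishing rises from $1/6$ to $1/4$ for $\ell=3$, and from $3/26$ to $1/5$ for $\ell=4$.
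\end{remark}

The proof rests on a single estimate. Let $g_n(r)$ be the mean of the shifted Gauss sum $G_\ell(r,\pi)$, defined in \eqref{def-GS}, over the primes $\pi$ of degree $n$.

\begin{theorem}\label{meansquare}
Let $m\geq 1$ and $j\geq 0$ be integers such that $n:=m+\ell j\leq 2m$. Then
\[
\sum_{\substack{r\in\F_q[t]\\ \deg(r)<m}}\left|g_n(r)-q^jg_m(r)\right|^2\ll n^2q^n.
\]
\end{theorem}

\subsection{Main ideas}
In this outline we ignore powers of $n$ and the square-free condition. The explicit formula leads to the sum $T_n$ of $\legl{c}{\pi}$ over monic $c$ of degree $d=n-k$, averaged over the primes $\pi$ of degree $n$. The Weil bound gives $T_n\ll q^{n/2-k}$, and any power saving over this is enough. Poisson summation expresses $T_n$ as a weighted mean of $g_n(V)$ over $\deg(V)<k$.

Up to this point we follow \cite{DFL}. There, as in the work of Heath-Brown and Patterson \cite{HBP}, the sum over primes is then decomposed by Vaughan's identity. The resulting sums require a large sieve for order $\ell$ characters, and a detailed study of the generating series of the Gauss sums, whose functional equation comes from metaplectic forms.

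Instead, we compare $T_n$ with the same sum $T_m$ in a slightly lower degree $m=n-\ell j$, keeping $k$ fixed. There are three steps.
\begin{enumerate}
\item By orthogonality and reciprocity, a mean square of Gauss sums over the shift is a mean square of ordinary character sums over primes. The Weil bound applies to all of these except the ones indexed by $\ell^{\text{th}}$ powers. In the difference $g_n-q^jg_m$, the main terms coming from the $\ell^{\text{th}}$ powers cancel. This gives Theorem \ref{meansquare}.
\item The difference is unchanged when $V$ is replaced by $Vw^\ell$. So each shift $V$ that we need is counted about $q^{(m-k)/\ell}$ times in Theorem \ref{meansquare}. By Cauchy--Schwarz, $T_n-q^jT_m$ is small as soon as this multiplicity exceeds $q^k$ by a power. For $m$ close to $n$, this is the condition $n<(1+1/\ell)d$.
\item The Weil bound in degree $m$ gives $q^jT_m\ll q^{n/2-k}q^{-(\ell/2-1)j}$, which is a saving because $\ell\geq 3$.
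\end{enumerate}

Several of these ideas have appeared before. The duality in the first step underlies the large sieve inequalities of Heath-Brown \cite{HB95, HB00} and their extensions in \cite{BGL, DFL, dF}. The closest relative of Theorem \ref{meansquare} is the dispersion estimate of Dunn and Radziwi\l\l\ \cite{DR} for cubic Gauss sums. They also remove the Gauss sums by Poisson summation, bound the non-cubes using GRH, and subtract a correction term to cancel the cubes. They handle that term by a Voronoi formula from metaplectic theory, and apply the estimate to Type II sums. The second step is a simple form of the sixth-power amplification in \cite{OAI} (see also \cite[Lemma 9.2]{Liu}), and is related to the enlargement of the outer sum in \cite[Lemma 9]{HB95}. What appears to be new is to apply these ideas directly to the sum over primes, with the same sum in a lower degree as the correction term. No result from the papers just cited is used in our proofs.

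\subsection{Overview of this article}
Section \ref{background} lists the classical facts that we assume, and Section \ref{gauss} proves two identities for Gauss sums. In Section \ref{setup} we reduce the one-level density to a sum over primes, which is bounded in Section \ref{primes} using Theorem \ref{meansquare}. Theorem \ref{main_thm} and Corollary \ref{cor_nonvanishing} are deduced in Section \ref{proofs}. The proof of Theorem \ref{meansquare}, which depends only on Sections \ref{background} and \ref{gauss}, is in Section \ref{ms}.

\section{Background and setting}\label{background}

Throughout, $\ell\geq 3$ and $q\equiv 1\pmod{2\ell}$. Implied constants depend at most on $q$, $\ell$, and $\phi$. We write $\cM_n$, $\cH_n$, and $\cP_n$ for the sets of monic, monic square-free, and monic irreducible (that is, prime) polynomials of degree $n$, and $\cM_{\leq x}$ for the union of the $\cM_n$ with $n\leq x$. We put $|f|=q^{\deg(f)}$ and $\deg(0)=-\infty$. A sum over $\deg(r)<k$ runs over all $q^k$ such polynomials, monic or not. By \cite[Chapter 2]{Rosen},
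\[
\frac{q^n}{n}\ll|\cP_n|\leq\frac{q^n}{n}\quad(n\geq 1),\qquad |\cH_d|=q^d-q^{d-1}\quad(d\geq 2).
\]

\subsection{Residue symbols}
Let $\Omega$ be a fixed isomorphism between the groups of $\ell^{\text{th}}$ roots of unity in $\F_q$ and in $\C$. For a prime $\pi\nmid f$, set $\legl{f}{\pi}=\Omega\big(f^{(|\pi|-1)/\ell}\bmod\pi\big)$, and set $\legl{f}{\pi}=0$ if $\pi\mid f$. This is a character modulo $\pi$ of exact order $\ell$. The symbol extends multiplicatively to all monic moduli. Since $(q-1)/\ell$ is even, the reciprocity law and its supplement \cite[Chapter 3]{Rosen} read
\begin{equation}\label{reciprocity}
\legl{f}{c}=\legl{c}{f},\qquad \legl{\lambda}{c}=\Omega\big(\lambda^{(q-1)/\ell}\big)^{\deg(c)},\qquad \legl{-1}{c}=1,
\end{equation}
for monic $f,c$ and $\lambda\in\F_q^*$.

\subsection{Character sums}
Let $\chi$ be a nonprincipal character modulo $Q$. If $n\geq\deg(Q)$, then $\cM_n$ covers the residue classes modulo $Q$ evenly, so
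\begin{equation}\label{complete}
\sum_{c\in\cM_n}\chi(c)=0\qquad(n\geq\deg(Q)).
\end{equation}
Thus $\cL(u,\chi)$ is a polynomial of degree less than $\deg(Q)$. Its inverse roots have absolute value at most $q^{1/2}$, by Weil's Riemann Hypothesis for curves \cite{Weil} (see \cite[Chapters 4 and 9]{Rosen}). Taking the logarithmic derivative gives the Weil bound $\sum_{\pi\in\cP_n}\chi(\pi)\ll\deg(Q)q^{n/2}/n$ for all $n \geq 1$. We apply it to
\[
A_n(f):=\frac{1}{|\cP_n|}\sum_{\pi\in\cP_n}\legl{f}{\pi}.
\]
If $f$ is monic and not an $\ell^{\text{th}}$ power, then some prime divides $f$ to an exponent not divisible by $\ell$, so $\legl{\cdot}{f}$ is nonprincipal. By \eqref{reciprocity}, it follows that
\begin{equation}\label{weil}
A_n(f)\ll\deg(f)\,q^{-n/2}\qquad(f\text{ monic, not an }\ell^{\text{th}}\text{ power}).
\end{equation}

To remove square-free conditions we use $\mu^2(c)=\sum_{D^2\mid c}\mu(D)$, which gives, for any function $F$,
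\begin{equation}\label{sieve}
\sum_{c\in\cH_d}F(c)=\sum_{D\in\cM_{\leq d/2}}\mu(D)\sum_{c\in\cM_{d-2\deg(D)}}F(D^2c).
\end{equation}
For $y\geq 0$, the number of pairs $(D,c)$ on the right with $\deg(D)>y$ is $O(q^{d-y})$.

\section{Order $\ell$ Gauss sums}\label{gauss}

For a Laurent series $\alpha=\sum_i\alpha_it^{-i}\in\F_q((1/t))$, let $\deg(\alpha)$ be the largest exponent of $t$ that occurs. Let $e_q(\alpha)=\exp(2\pi i\operatorname{Tr}_{\F_q/\F_p}(\alpha_1)/p)$, where $p$ is the characteristic. If $r=r_0+\dots+r_{k-1}t^{k-1}$, the coefficient of $1/t$ in $r\alpha$ is $r_0\alpha_1+\dots+r_{k-1}\alpha_k$. Hence, for $\deg(\alpha)<0$ and $k\geq 1$,
\begin{equation}\label{orthogonality}
\frac{1}{q^k}\sum_{\deg(r)<k}e_q(r\alpha)=\begin{cases}1&\text{if }\deg(\alpha)<-k,\\0&\text{otherwise.}\end{cases}
\end{equation}

For $r\in\F_q[t]$ and a prime $\pi$, define
\begin{equation}\label{def-GS}
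G_\ell(r,\pi):=\sum_{\deg(x)<\deg(\pi)}\legl{x}{\pi}e_q\Big(\frac{rx}{\pi}\Big),\qquad g_n(r):=\frac{1}{|\cP_n|}\sum_{\pi\in\cP_n}G_\ell(r,\pi).
\end{equation}
We have $G_\ell(0,\pi)=0$, and a change of variable modulo $\pi$ shows that
\begin{equation}\label{twist}
G_\ell(br,\pi)=\overline{\legl{b}{\pi}}\,G_\ell(r,\pi)\qquad(\pi\nmid b).
\end{equation}
The next two lemmas are forms of Poisson summation.

\begin{lemma}\label{poisson}
Let $1\leq k\leq n$, and let $D$ be monic with $\deg(D)<n$. Then
\[
\sum_{c\in\cM_{n-k}}A_n(D^2c)=\frac{1}{q^k}\sum_{\deg(V)<k}e_q(-Vt^{-k})\,g_n(VD^{\ell-2}).
\]
\end{lemma}

\begin{proof}
Let $\pi\in\cP_n$. A polynomial $x$ with $\deg(x)<n$ lies in $\cM_{n-k}$ exactly when $\deg(x/\pi-t^{-k})<-k$. Detecting this by \eqref{orthogonality}, we get
\[
\sum_{c\in\cM_{n-k}}\legl{c}{\pi}=\frac{1}{q^k}\sum_{\deg(V)<k}e_q(-Vt^{-k})\,G_\ell(V,\pi).
\]
Now multiply by $\legl{D^2}{\pi}=\overline{\legl{D^{\ell-2}}{\pi}}$, use \eqref{twist}, and average over $\pi$.
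\end{proof}

\begin{lemma}\label{twoprimes}
Let $\pi\in\cP_a$, $\rho\in\cP_b$, and $1\leq m\leq\min\{a,b\}$. If $\pi\neq\rho$, then
\[
\frac{1}{q^m}\sum_{\deg(r)<m}G_\ell(r,\pi)\overline{G_\ell(r,\rho)}=\sum_{\deg(f)<a+b-m}\legl{f}{\pi}\overline{\legl{f}{\rho}}.
\]
If $\pi=\rho$, then each side has absolute value at most $q^{2a-m}$.
\end{lemma}

\begin{proof}
By \eqref{orthogonality} with $\alpha=x/\pi-y/\rho$, the left side equals
\[
\sum_{\substack{\deg(x)<a,\ \deg(y)<b\\ \deg(x\rho-y\pi)<a+b-m}}\legl{x}{\pi}\overline{\legl{y}{\rho}}.
\]
If $\pi=\rho$, this sum and the sum over $f$ both have $q^{2a-m}$ terms. If $\pi\neq\rho$, the Chinese Remainder Theorem shows that $(x,y)\mapsto f=x\rho-y\pi$ is a bijection from the pairs with $\deg(x)<a$ and $\deg(y)<b$ to the polynomials of degree less than $a+b$. Moreover, by \eqref{reciprocity},
\[
\legl{f}{\pi}\overline{\legl{f}{\rho}}=\legl{x\rho}{\pi}\overline{\legl{-y\pi}{\rho}}=\legl{x}{\pi}\overline{\legl{y}{\rho}}.\qedhere
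\]
\end{proof}

\section{One-level density: setup}\label{setup}

\subsection{The explicit formula}
This step is standard; compare \cite{BF, DFL}. Let $\Lambda(f)=\deg(\pi)$ if $f$ is a power of a prime $\pi$, and $\Lambda(f)=0$ otherwise. Comparing \eqref{roots} with the Euler product gives
\[
\sum_{\nu=1}^{d-1}e^{-2\pi in\theta_{c,\nu}}=-q^{-n/2}\sum_{f\in\cM_n}\Lambda(f)\chi_c(f)\qquad(n\geq 1),
\]
while Poisson summation over $\Z$ gives
\[
\Sigma(\phi,\chi_c)=\frac{1}{d-1}\sum_{n\in\Z}\widehat{\phi}\Big(\frac{n}{d-1}\Big)\sum_{\nu=1}^{d-1}e^{2\pi in\theta_{c,\nu}}.
\]
Since $\widehat{\phi}$ is even, writing $f=\pi^s$ and averaging over $c$ yields
\begin{equation}\label{explicit}
\left\langle\Sigma(\phi,\chi_c)\right\rangle_{\cF_\ell(d)}=\widehat{\phi}(0)-\frac{2}{d-1}\sum_{s,n\geq 1}\widehat{\phi}\Big(\frac{sn}{d-1}\Big)\re S_s(n),
\end{equation}
where, by reciprocity,
\begin{equation}\label{def-S}
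S_s(n):=\frac{n|\cP_n|}{q^{sn/2}|\cH_d|}\sum_{c\in\cH_d}A_n(c^s).
\end{equation}

\subsection{Prime powers}
The terms with $s\geq 2$ contribute $O(1/d)$ to \eqref{explicit}, by the following lemma.

\begin{lemma}\label{powers}
We have $\sum_{s\geq 2}\sum_{n\geq 1}|S_s(n)|\ll 1$.
\end{lemma}

\begin{proof}
The trivial bound $|S_s(n)|\leq q^{n(1-s/2)}$ is summable over $s\geq 3$ and $n\geq 1$, so let $s=2$. As $\ell\geq 3$, the square of $c\in\cH_d$ is not an $\ell^{\text{th}}$ power. Then \eqref{weil} gives $S_2(n)\ll dq^{-n/2}$, and the sum of this over $n>d$ is $O(1)$.

For $n\leq d$ and $\pi\in\cP_n$, apply \eqref{sieve} to the nonprincipal character $\legl{\cdot}{\pi}^2$. By \eqref{complete}, only the $D$ with $\deg(D)>(d-n)/2$ contribute, so $\sum_{c\in\cH_d}\legl{c}{\pi}^2\ll q^{(d+n)/2}$. Therefore $S_2(n)\ll q^{(n-d)/2}$, and the sum of this over $n\leq d$ is $O(1)$.
\end{proof}

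\section{The sum over primes}\label{primes}

Here we use Theorem \ref{meansquare} to save a factor of about $q^{j/2}$ over the Weil bound.

\begin{proposition}\label{saving}
Let $d,n\geq 1$ and $j\geq 0$ be integers with $\ell\nmid d$ and $n+5j\leq(1+\frac1\ell)d$. Then
\[
\sum_{c\in\cH_d}A_n(c)\ll d^{3/2}q^{d-n/2-j/2}.
\]
\end{proposition}

\begin{proof}
Apply \eqref{sieve} with $F=A_n$. Since $\ell\nmid d$, no polynomial $D^2c$ of degree $d$ is an $\ell^{\text{th}}$ power. By \eqref{weil}, the terms with $\deg(D)>j$ contribute $O(dq^{d-n/2-j})$, which is acceptable.

Now fix $D\in\cM_{\leq d/2}$ with $\deg(D)\leq j$. Put $k=n-d+2\deg(D)$ and
\[
T_a:=\sum_{c\in\cM_{a-k}}A_a(D^2c),
\]
so that the inner sum in \eqref{sieve} is $T_n$. Since $q^{n/2-k}=q^{d-n/2}|D|^{-2}$ and $\sum_D|D|^{-2}$ converges, it suffices to prove that
\begin{equation}\label{goal}
T_n\ll d^{3/2}q^{n/2-k-j/2}.
\end{equation}
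If $k\leq 0$, then $T_n=0$ by \eqref{complete}. So let $k\geq 1$, and set
\[
m=n-\ell j,\qquad h=k+j.
\]
From $k\leq n-d+2j$ and the hypothesis, we have
\[
(\ell+1)k+(3\ell-2)j\leq(\ell+1)(n-d)+5\ell j\leq n.
\]
Subtracting $\ell j$ gives
\begin{equation}\label{room}
k+(\ell-2)j+\ell h\leq m.
\end{equation}
In particular, $k$, $h$, and $\deg(D)$ are less than $m$. Also $\ell j\leq m$, so $n\leq 2m$.

Let $E(r)=g_n(r)-q^jg_m(r)$. We apply Lemma \ref{poisson} in degrees $n$ and $m$, with the same $k$ and $D$. By Cauchy--Schwarz,
\begin{equation}\label{cauchy}
|T_n-q^jT_m|^2=\bigg|\frac{1}{q^k}\sum_{\deg(V)<k}e_q(-Vt^{-k})E(VD^{\ell-2})\bigg|^2\leq\frac{1}{q^k}\sum_{\deg(V)<k}|E(VD^{\ell-2})|^2.
\end{equation}
Consider the polynomials $r=VD^{\ell-2}w^\ell$, where $V\neq 0$, $\deg(V)<k$, and $w\in\cP_h$. They have degree less than $m$, by \eqref{room}. They are distinct, because $\deg(V)<h$ makes $w$ the only prime of degree $h$ dividing $Vw^\ell$. Finally, $w$ is coprime to all primes of degree $m$ or $n$, so \eqref{twist} gives $E(r)=E(VD^{\ell-2})$. As $E(0)=0$, Theorem \ref{meansquare} shows that
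\[
|\cP_h|\sum_{\deg(V)<k}|E(VD^{\ell-2})|^2\leq\sum_{\deg(r)<m}|E(r)|^2\ll n^2q^n.
\]
We insert this in \eqref{cauchy}. Since $|\cP_h|\gg q^{k+j}/n$ and $n\leq 2d$, we obtain
\begin{equation}\label{difference}
T_n-q^jT_m\ll d^{3/2}q^{n/2-k-j/2}.
\end{equation}

The polynomials $D^2c$ occurring in $T_m$ have degree $d-\ell j$, which is not divisible by $\ell$. Hence \eqref{weil} applies to each of them, and since $\ell\geq 3$,
\[
q^jT_m\ll d\,q^{j+m/2-k}=d\,q^{n/2-k-(\ell/2-1)j}\leq d\,q^{n/2-k-j/2}.
\]
Together with \eqref{difference}, this proves \eqref{goal}.
\end{proof}

\section{The proofs of Theorem \ref{main_thm} and Corollary \ref{cor_nonvanishing}}\label{proofs}

Write $v=1+1/\ell$.

\begin{proof}[Proof of Theorem \ref{main_thm}]
The support of $\widehat{\phi}$ is a compact subset of $(-v,v)$, so it lies in $[-v+5\delta,v-5\delta]$ for some $0<\delta<v/5$. Let $j=\lfloor\delta d\rfloor$. Every $n\geq 1$ with $\widehat{\phi}(n/(d-1))\neq 0$ satisfies $n+5j\leq vd$. For these $O(d)$ values of $n$, Proposition \ref{saving} and \eqref{def-S} give
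\[
S_1(n)\ll d^{3/2}q^{-\delta d/2}.
\]
The terms with $s=1$ in \eqref{explicit} therefore contribute $O(d^{3/2}q^{-\delta d/2})=O(1/d)$. The other terms contribute $O(1/d)$ by Lemma \ref{powers}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_nonvanishing}]
Let $\varepsilon>0$. Approximating the constant $1/v$ on $(-v/2,v/2)$, choose a smooth, real, even function $\eta$ with compact support in that interval, such that $\int\eta=1$ and $\int\eta^2\leq 1/v+\varepsilon$. Let $\phi=\widehat{\eta}^{\,2}$. This is an even Schwartz function with $\phi\geq 0$ and $\phi(0)=1$. Its Fourier transform $\eta*\eta$ is supported in $(-v,v)$, and $\widehat{\phi}(0)=\int\eta^2$.

We have $\Sigma(\phi,\chi_c)\geq 0$ for every $c$. If $L(1/2,\chi_c)=0$, then some $\theta_{c,\nu}$ is an integer, and so $\Sigma(\phi,\chi_c)\geq 1$. By Theorem \ref{main_thm}, the proportion of such $c$ is at most $1/v+\varepsilon+o(1)$. The result follows because $\varepsilon$ is arbitrary and $1-1/v=1/(\ell+1)$.
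\end{proof}

\section{The mean square estimate}\label{ms}

\begin{proof}[Proof of Theorem \ref{meansquare}]
For $a,b\in\{m,n\}$, let
\[
I(a,b):=\frac{1}{q^m}\sum_{\deg(r)<m}g_a(r)\overline{g_b(r)}.
\]
We average Lemma \ref{twoprimes} over $\pi\in\cP_a$ and $\rho\in\cP_b$. Pairs with $\pi=\rho$ occur only when $a=b$, and then make up a fraction $1/|\cP_a|\ll nq^{-a}$ of all pairs. Hence
\[
I(a,b)=\sum_{\deg(f)<a+b-m}A_a(f)\overline{A_b(f)}+O\big(nq^{(a+b)/2-m}\big).
\]
The term $f=0$ vanishes. Since $a\equiv b\pmod{\ell}$, it follows from \eqref{reciprocity} that the summand is unchanged when $f$ is multiplied by an element of $\F_q^*$.

Suppose first that $f=\lambda w^\ell$, with $\lambda\in\F_q^*$ and $w$ monic. Then
\[
\deg(w)<\frac{a+b-m}{\ell}\leq\frac{2n-m}{3}\leq m,
\]
so $w$ has no prime factor of degree $a$ or $b$, and the summand equals $1$. The number of such $f$ is $q^{\lceil(a+b-m)/\ell\rceil}-1$, since $\lambda w$ runs over the non-zero polynomials of degree less than $(a+b-m)/\ell$.

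There are at most $q^{a+b-m}$ other $f$, and each contributes $O(n^2q^{-(a+b)/2})$ by \eqref{weil}. As $(a+b)/2\geq m$, we conclude that
\begin{equation}\label{inner}
I(a,b)=q^{\lceil(a+b-m)/\ell\rceil}+O\big(n^2q^{(a+b)/2-m}\big).
\end{equation}

The sum in the theorem equals
\[
q^m\Big(I(n,n)-2q^j\re I(n,m)+q^{2j}I(m,m)\Big).
\]
In these three terms, $a+b-m$ takes the values $m+2\ell j$, $m+\ell j$, and $m$. So the main terms of \eqref{inner} contribute
\[
q^{m+\lceil m/\ell\rceil}\big(q^{2j}-2q^{2j}+q^{2j}\big)=0.
\]
The error terms contribute $O\big(n^2(q^{n/2}+q^{j+m/2})^2\big)$, which is $O(n^2q^n)$ because $m+2j\leq n$.
\end{proof}

\end{document}
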